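\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\IN{\mathbb N}\def\IZ{\mathbb Z}\def\IQ{\mathbb Q}\def\IR{\mathbb R}\def\IU{\mathbb U}
\def\ma{\mathcal}\def\an{\mathrm{an}}\def\Emb{\mathrm{Emb}}\def\eps{\varepsilon}
\newcommand{\head}[1]{\par\vspace{0.4cm}\noindent{\bf #1}\par\nopagebreak\vspace{0.1cm}\noindent\ignorespaces}
\newcommand{\pf}{\par\vspace{0.1cm}\noindent{\bf Proof:} }
\newcommand{\step}[1]{\par\vspace{0.1cm}\noindent{\bf #1:} }
\newcommand{\eop}{\hfill$\Box$\par\vspace{0.2cm}}
\begin{document}

\begin{center}
{\bf\Large Logarithms and integration on non-archimedean models of arbitrary o-minimal expansions of the real field with value group of finite archimedean rank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}\noindent{\footnotesize{\bf Abstract.}
Kaiser constructed a Lebesgue theory on those models of the real field with restricted analytic functions whose value group $\Gamma$ has finite archimedean rank $\ell$. We remove the analytic hypothesis. Every such model of any o-minimal expansion of the real field carries a positive linear integral with values in $\IR[X_1,\ldots,X_\ell]((t^\Gamma))$ that obeys the transformation formula and the fundamental theorem of calculus. If the structure has asymptotic expansions, as in the case of real powers or quasianalytic classes, we also obtain values that are polynomial in $X$, the product formula and Fubini's theorem. We construct polynomially bounded structures showing that neither polynomial values nor the product formula can be achieved in general.}

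\section*{Introduction}

On a non-archimedean field the integral of a definable function need not lie in the field, since already the area under a hyperbola is a logarithm. If the field $R$ is an elementary extension of a structure on the reals, one can integrate in an ultrapower of $\IR$, but this says nothing about the values. The problem is to integrate with values in a small ring described in terms of $R$.

Kaiser [10] solved this for the models of the theory $T_\an$ of restricted analytic functions whose value group $\Gamma$ has finite archimedean rank $\ell$, after treating rank one in [9]. His integral takes values in $R[X]=R[X_1,\ldots,X_\ell]$, where the variables stand for logarithms. It rests on the theorem of Comte, Lion and Rolin [3] (see also Cluckers and Miller [2]) that parameter integrals of globally subanalytic functions are polynomials in such functions and their logarithms. The analogous statement fails as soon as real powers are added (Soufflet [20]). For general o-minimal fields there are the real valued measure of Berarducci and Otero [1], which vanishes on sets of infinitesimal size, and the semiring valued measure of Ma\v{r}\'{\i}kov\'a and Shiota [14].

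We keep Kaiser's condition on $\Gamma$ and allow {\it any} o-minimal expansion of the real field. There are three results.
\begin{itemize}
\item There is always a positive linear integral with values in $\IR[X]((t^\Gamma))$ satisfying the transformation formula and the fundamental theorem of calculus (Theorem 4.3). For $T_\an$ it is Kaiser's integral.
\item Suppose that the structure has asymptotic expansions (Definition 5.1). Then one can arrange that integrals over $R^n$ are polynomials of degree at most $n$ over $\IR((t^\Gamma))$, and that the product formula and Fubini's theorem hold (Theorem 5.3). This covers real powers and quasianalytic Denjoy--Carleman classes.
\item One would like the second result without any hypothesis. This is false: there is a polynomially bounded structure for which the product formula is impossible, and one for which polynomial values are impossible (Theorem 6.1).
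\end{itemize}

The positive results use the valuation theory of van den Dries, Lewenberg and Speissegger [4, 5, 7, 8] and Ingleton's Hahn--Banach argument [23]. Logarithmic data and companions are taken from [10]. The counterexamples use Wilkie's theorem of the complement [22], strongly transcendental functions in the spirit of Le Gal and Rolin [12, 13], and derivations as in Ax's work on Schanuel's conjecture.

Section 1 collects the background and Section 2 introduces logarithms. Section 3 approximates integrals by integrals of monomials. The three results are proved in Sections 4, 5 and 6.

\section{Preliminaries}

\subsection{Notations}

Let $\ma R$ be an o-minimal expansion of the real field. A {\bf model} is an elementary extension of $\ma R$, and ``definable'' allows parameters. The model generated by a model $M$ and a tuple $a$ is $M\langle a\rangle$. We write $v$ for the valuation whose ring is the convex hull of $\IR$, and $\Gamma_M$ for its value group on $M$. The archimedean rank of $\Gamma_M$ is the number of its non-zero archimedean classes. We write $a\approx b$ if $a-b$ is infinitesimal, and $a\preceq b$ if $|a|\le n|b|$ for some $n\in\IN$.

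\subsection{Valuations on o-minimal fields}

\head{1.1 Fact {\rm (Miller [16, 17])}}
{\it Either $\ma R$ defines $\exp$, or it is polynomially bounded. In the second case the $\kappa\in\IR$ for which $x^\kappa$ is definable form a field $K$. Every non-zero definable germ at $0^+$ is then asymptotic to some $cx^\kappa$ with $\kappa\in K$, and only finitely many $\kappa$ occur in a definable family.}

\vspace{0.2cm}
If $\exp$ is definable, iterating it shows that every non-archimedean model has infinite archimedean rank. So we lose nothing by assuming that $\ma R$ is polynomially bounded. Value groups are then ordered $K$-vector spaces.

\head{1.2 Fact}
{\it Let $R\prec N$ be models and let $O\supset\IR$ be a convex subring of $N$ with valuation $v_O$.
\begin{itemize}
\item[(1)] Every elementary submodel of $N$ contained in $O$ extends to one that maps isomorphically onto the residue field of $O$.
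\item[(2)] Let $x_1,\ldots,x_k\in N_{>0}$ have values $v(x_i)$ that are $K$-linearly independent over $\Gamma_R$. Then $\Gamma_{R\langle x\rangle}=\Gamma_R\oplus\bigoplus Kv(x_i)$, and the type of $x$ over $R$ is determined by the ordering of this group.
\item[(3)] Let $N=R\langle y\rangle\ne R$, and let $M\prec R$ map isomorphically onto the residue field of $O\cap R$. With respect to $v_O$ one of the following holds.
\begin{itemize}
\item[(a)] $N$ and $R$ have the same value group and residue field.
\item[(b)] They have the same residue field, and $v_O(N^*)=v_O(R^*)\oplus Kv_O(z)$ for some $z=|y-y_0|$ with $y_0\in R$ and $v_O(z)\notin v_O(R^*)$.
\item[(c)] They have the same value group, and for some $z=(y-y_0)/y_1$ with $y_0,y_1\in R$ the model $M\langle z\rangle$ lies in $O$ and maps isomorphically onto its residue field.
\end{itemize}
\end{itemize}}

Part (1) is in [5]. Parts (2) and (3) come from the Wilkie inequality [4, Section 5]: the growth in $K$-dimension of the value group plus the growth in rank of the residue field is at most the number of generators. In (2) the cut of each $x_i$ is then determined by its value. In (3) one gets (b) or (c) unless $\{v_O(y-a)\mid a\in R\}$ has no maximum.

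In that remaining case let $g$ be definable over $R$ with $g(y)\neq0$. By the preparation theorem [8] there is $a\in R$ such that $v_O(g)$ and $v_O(g')$ are constant on the interval of radius $|y-a|$ around $y$. Take $a'\in R$ with $v_O(y-a')>v_O(y-a)$. The mean value theorem gives $v_O(g(y)-g(a'))>v_O(g(y))$. So (a) holds.

\subsection{Integrals over polyhedra}

\head{1.3 Fact}
{\it Let $\kappa_1,\ldots,\kappa_p,\lambda\in K^n$. For $\beta\in\IR^p$ let $\Pi(\beta)=\{u\in\IR^n\mid\langle\kappa_i,u\rangle<\beta_i\mbox{ for all }i\}$ and $J(\beta)=\int_{\Pi(\beta)}e^{\langle\lambda,u\rangle}du$. There is a finite partition of $\IR^p$, defined by homogeneous $K$-linear inequalities, such that on each piece $J$ is identically $\infty$ or is a finite sum $\sum_{\kappa\in K^p}e^{\langle\kappa,\beta\rangle}Q_\kappa(\beta)$ with real polynomials $Q_\kappa$. There is $C\in\IR$ such that $0<J(\beta)<\infty$ implies $J(\beta)\le C(1+|\beta|)^n\sup_{\Pi(\beta)}e^{\langle\lambda,u\rangle}$.}

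\vspace{0.2cm}
Indeed, for non-empty $\Pi(\beta)$ the integral is finite exactly if $\lambda$ is negative on the non-zero vectors of the recession cone. The formula follows by integrating one variable after the other. For the bound, the part of $\Pi(\beta)$ where $\langle\lambda,u\rangle$ is within $k$ of its supremum is a polytope of diameter $O(|\beta|+k)$; now sum over $k\in\IN$.

\subsection{General assumption}

From now on $R$ is a model whose value group $\Gamma=\Gamma_R$ has finite archimedean rank $\ell$. By the Wilkie inequality this includes every finitely generated model.

\section{Logarithms and companions}

\head{2.1 Definition}
A {\bf logarithmic datum} is a pair $\mu=(s,\tau)$ of $K$-linear maps $s:\Gamma\to R_{>0}$ and $\tau:\Gamma\to\IR^\ell$ such that $v\circ s=\mathrm{id}$ and $\tau$ is strictly increasing for the antilexicographical ordering.

\vspace{0.2cm}
For $K=\IQ$ this is [10, Definition 2.2]. Such data exist: for $s$ split $v$, and for $\tau$ choose complements in the chain of convex subgroups and embed each of them into $\IR$. We fix $\mu$.

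Order $\IR[X]=\IR[X_1,\ldots,X_\ell]$ so that $X_k>\IR[X_1,\ldots,X_{k-1}]$ for all $k$. Put
$$H:=\IR((t^\Gamma))\ \subset\ H[X]\ \subset\ \ma H:=\IR[X]((t^\Gamma)).$$
A series has the sign of its first coefficient, and $v$ denotes its first exponent. By Kaplansky [11] the field $R$ embeds into $H$ over $\IR$ with $s(\gamma)\mapsto t^\gamma$, uniquely up to an automorphism of $H$ fixing $\IR$ and $t^\Gamma$. We regard $R$ as a subfield of $H$ and write $t^\gamma$ for $s(\gamma)$. The ordering induced on $R[X]$ is that of [10].

Let $\IU$ be an $|R|^+$-saturated elementary extension of $\IR$ equipped with all relations. Let $\Emb(R)$ be the set of elementary embeddings $R\to\IU$ in the language of $\ma R$.

\head{2.2 Proposition}
{\it There are $\rho_0\in\Emb(R)$ and $Y\in\IU^\ell$ such that $\log\rho_0(t^\gamma)=-\langle\tau(\gamma),Y\rangle$ for all $\gamma\in\Gamma$, and such that $X\mapsto Y$ extends $\rho_0$ to an embedding of ordered rings $R[X]\to\IU$.}
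\pf
Take $Y_1>\IR$ and $Y_k:=\exp((\log Y_1)^k)$. Then $Y_k^m<Y_{k+1}$ and $Y_\ell^m<\exp(Y_1/m)$ for all $m\in\IN$. The map $t^\gamma\mapsto\exp(-\langle\tau(\gamma),Y\rangle)$ is $K$-linear and takes infinitesimal values for $\gamma>0$. By Fact 1.2(2) it is elementary, and by saturation it extends to some $\rho_0$. The image of a positive infinite element of $R$ exceeds some $\exp(Y_1/m)$, hence all of $\IR[Y]$. So the ordering of $R[X]$ is preserved.
\eop

We fix such a {\bf companion} $(\rho_0,Y)$. It will be useful to consider all embeddings at once. Let $\ma F(R)$ be the ring of functions $\Emb(R)\to\IU$, ordered pointwise. A function $u:\IR^m\to\IR$ and a point $a\in R^m$ give the element $u(a):\rho\mapsto u(\rho(a))$. In this way $\ma F(R)$ contains $R$ and $\log r$ for $r\in R_{>0}$. The same notation applies to all models of cardinality at most $|R|$. If $M\prec R$, then every embedding of $M$ extends to $R$, so $\ma F(M)\subset\ma F(R)$ as partially ordered rings.

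\head{2.3 Remark}
If $u(a)\ge0$ in $\ma F(R)$, then $u\ge0$ on a definable subset of $\IR^m$ whose extension to $R$ contains $a$. Indeed, $u\geq0$ at all realizations in $\IU$ of the type of $a$, and $\IU$ is saturated.

\section{Approximation of integrals}

Let $f:R^n\to R_{\ge0}$ be definable, say $f=F(a,-)$ with $F\geq 0$ definable in $\ma R$. Let $I(f):\Emb(R)\to\IU\cup\{\infty\}$ be the value at $a$ of the real parameter integral $\int F(-,x)\,dx$. By transfer it does not depend on the choice of $F$ and $a$.

A {\bf monomial} is a function $gx^\kappa$ on $R_{>0}^n$ with $g\in\IR_{>0}t^\Gamma$ and $\kappa\in K^n$. A {\bf polyhedron} is a set given by finitely many conditions $m(x)<1$ or $m(x)=1$ with monomials $m$.

\head{3.1 Lemma}
{\it Let $h:R_{>0}^n\to R_{>0}$ be definable and let $d\in\IN$. Assume that $h(x')\le\lambda^dh(x)$ whenever $\lambda^{-1}\le x'_i/x_i\le\lambda$ for all $i$. For every real $\eps>0$ there is a finite partition of $R^n_{>0}$ into polyhedra on each of which $|h-m|\le\eps m$ for some monomial $m$.}
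\pf
Let $x$ be a point with positive coordinates in a sufficiently saturated extension of $R$. Note that $h(x')/h(x)\approx1$ if all $x_i'/x_i\approx 1$. This property survives a monomial change of coordinates from $\mathrm{GL}_n(K)$. After such a change, $v(x_1),\ldots,v(x_k)$ are $K$-independent over $\Gamma$, and $x_j/g_j\approx1$ for $j>k$ with $g_j\in\IR_{>0}t^\Gamma$. Put $\bar x:=(x_1,\ldots,x_k,g_{k+1},\ldots,g_n)$. By Fact 1.2(2) there is a monomial $m$ with $h(\bar x)/m(\bar x)\approx1$.

Let $y$ lie in the same polyhedra as $x$. Then $y_j/g_j\approx1$ for $j>k$, and $\bar y$ has the type of $\bar x$ over $R$, again by Fact 1.2(2). Hence $h(y)/m(y)\approx1$. By saturation $|h-m|\le\eps m$ on one polyhedron containing $x$, and finitely many such polyhedra cover. We refine the cover to a partition.
\eop

\head{3.2 Proposition}
{\it Let $n\ge1$ and let $f:R^n\to R_{\ge0}$ be definable. Then $I(f)$ is identically $0$, or identically $\infty$, or the following hold.
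\begin{itemize}
\item[(1)] There are $b>0$ and $g>1$ in $R$ with $b\le I(f)\le b(\log g)^n$.
\item[(2)] For every real $\eps>0$ there is $P\in\IR[t^\Gamma,\log t^\Gamma]$ with $|I(f)-P|\le\eps P$.
\end{itemize}}
\pf
Start with the set $\{(x,y)\mid 0<y<f(x)\}$. For each of the $n+1$ coordinate directions in turn, replace every fibre in that direction by $]0,l[$, where $l\in[0,\infty]$ is its total length. This operation is uniformly definable and preserves volume in real families. Each step preserves the monotonicity gained in the earlier ones. We arrive at a definable $A\subset R_{>0}^{n+1}$ of volume $I(f)$ that is closed under decreasing coordinates. We may assume that $A$ is neither empty nor everything.

Let $r(x):=\sup\{r\mid (rx,r)\in A\}\in R_{>0}$ for $x\in R^n_{>0}$. If $\lambda\geq 1$ and $x'\le\lambda x$ coordinatewise, then $r(x')\ge r(x)/\lambda$. So Lemma 3.1 applies to $h:=r^{n+1}/(n+1)$. The substitution $(x,r)\mapsto(rx,r)$ gives $I(f)=I(h)$.

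Let $P$ be the sum of the integrals of the monomials over the polyhedra. Apply Fact 1.3 in logarithmic coordinates. The $\beta_i$ are logarithms of elements of $\IR_{>0}t^\Gamma$, so the relevant piece of the partition is the same for all embeddings. Hence either $P$ and $I(f)$ are identically $\infty$, or (2) holds.

In the latter case let $b:=\sup_x x_1\cdots x_nr(x)^{n+1}$. This is a supremum of volumes of boxes in $A$, so $b\in R$ and $b\le I(f)$. The upper bound in (1) follows from the bound in Fact 1.3.
\eop

Apply this to the finitely generated models. Remark 2.3 and compactness give the following.

\head{3.3 Corollary}
{\it Let $F:\IR^{m+n}\to\IR_{\ge0}$ be definable. The set of $a$ with $\int F(a,x)\,dx<\infty$ is definable. On it there are definable functions $b\ge0$ and $g>1$ with $b(a)\le\int F(a,x)\,dx\le b(a)(\log g(a))^n$.}

\vspace{0.2cm}
We call a definable $f:R^n\to R$ {\bf integrable} if $I(|f|)$ is finite. Then $I(f)\in\ma F(R)$ is defined by linearity. Functions on subsets of $R^n$ are extended by zero.

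\section{Lebesgue integration}

\head{4.1 Definition}
A {\bf $\mu$-integral} assigns an element $\int f\in\ma H$ to every integrable definable function $f$ on every $R^n$, with $\int f=f$ for $n=0$, such that the following hold.
\begin{itemize}
\item[(I1)] It is $R$-linear. If $f\ge0$, then $\int f\ge0$, with equality exactly if $\{f\ne0\}$ has empty interior.
\item[(I2)] $\int_Bf=\int_A(f\circ\varphi)|\det D\varphi|$ for every definable $C^1$-diffeomorphism $\varphi:A\to B$ of open sets.
\item[(I3)] Let $F$ be definable on a definable band $B=\{(x,y)\mid x\in A,\ a(x)\le y\le b(x)\}$. If $F$ is $C^1$ in $y$ and $\partial_yF$ is integrable, then $\int_B\partial_yF=\int_A\big(F(x,b(x))-F(x,a(x))\big)$.
\item[(I4)] For $\gamma_1,\ldots,\gamma_n>0$ the integral of $1/(x_1\cdots x_n)$ over $\prod[t^{\gamma_i},1]$ is $\prod\langle\tau(\gamma_i),X\rangle$.
\end{itemize}
It satisfies the {\bf product formula} if always $\int f(x)g(y)\,dx\,dy=\int f\cdot\int g$.

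\vspace{0.2cm}
View $\IU$ as an $R$-vector space via $\rho_0$. For $z\in\IU$ let $B(z)$ be the group of those series in $\ma H$ in which only terms $t^\gamma X^\alpha$ with $\rho_0(t^\gamma)Y^\alpha\preceq z$ occur.

\head{4.2 Lemma}
{\it There is an $R$-linear map $\Lambda:\IU\to\ma H$ with $\Lambda(Y^\alpha)=X^\alpha$ for all $\alpha$ and $\Lambda(z)\in B(z)$ for all $z$.}
\pf
We follow Ingleton [23]. The groups $B(z)$ form a chain, $B(z+z')\subset B(z)\cup B(z')$, and $rB(z)\subset B(rz)$ for $r\in R$. Order the terms $t^\gamma X^\alpha$ by size. The $X^\alpha$ are well-ordered, so the supports of the elements of $\ma H$ are exactly the sets of terms without an infinite increasing sequence.

By Proposition 2.2 the map exists on $\rho_0(R)[Y]$. By Zorn's lemma it suffices to extend it from a subspace $U$ to $U+Rz$. For $u,u'\in U$ we have $\Lambda(u)-\Lambda(u')\in B(z-u)\cup B(z-u')$. So we can define a formal sum $w$ as follows. A term lying outside some $B(z-u)$ gets its coefficient in $\Lambda(u)$, and every other term gets $0$.

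An increasing sequence of terms that starts outside $B(z-u)$ stays outside. Hence $w\in\ma H$. By construction $w-\Lambda(u)\in B(z-u)$ for all $u\in U$, so we can put $\Lambda(z):=w$.
\eop

\head{4.3 Theorem}
{\it Let $R$ be an elementary extension of an o-minimal expansion of the real field whose value group has finite archimedean rank. For every logarithmic datum $\mu$ there is a $\mu$-integral on $R$.}
\pf
For $R=\IR$ take the usual integral. Otherwise $\ma R$ is polynomially bounded, and we put $\int f:=\Lambda(I(f)(\rho_0))$. Linearity, (I2) and (I3) hold for $I$ by transfer and are preserved by $\Lambda$. Property (I4) follows from Proposition 2.2.

Let $f\ge0$. If $\{f\ne0\}$ has empty interior, then $I(f)=0$. Otherwise $z:=I(f)(\rho_0)>0$. By Proposition 3.2(2), $z$ has the archimedean class of an element of $\rho_0(R)[Y]$. So there are a term $t^\gamma X^\alpha$ and a real $c>0$ with $z/(\rho_0(t^\gamma)Y^\alpha)\approx c$. Lemma 4.2, applied to $z-c\rho_0(t^\gamma)Y^\alpha$, shows that $\Lambda(z)$ has leading term $ct^\gamma X^\alpha$. Hence $\int f>0$.
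\eop

\head{4.4 Remark}
(1) The measure $A\mapsto\int_A1$ is additive, monotone and invariant under definable diffeomorphisms of Jacobian $\pm1$, and boxes have their usual volume. The map $r\mapsto\int_1^rdx/x$ is an embedding of ordered groups $R_{>0}\to\ma H$.\\
(2) For $T_\an$ the theorem of [3] gives $I(f)(\rho_0)\in\rho_0(R)[Y]$, where $\Lambda$ is prescribed. So we recover the logarithm and the integral of [10], with values in $R[X]$.

\section{Polynomial values and Fubini's theorem}

Call models $M\prec N$ a {\bf simple pair} if the convex hull of $M$ in $N$ has residue field $M$ and a non-zero archimedean value group. Let $\mathfrak m$ be its maximal ideal. The powers of an element of $\mathfrak m$ tend to $0$ in $N$.

\head{5.1 Definition}
The structure $\ma R$ {\bf has asymptotic expansions} if the following holds for every simple pair $M\prec N$. Each topologically closed subfield of $N$ that contains $M$ and is closed under the powers $x^\kappa$, $\kappa\in K$, is an elementary submodel.

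\vspace{0.2cm}
In particular every definable germ at $0^+$ then has an asymptotic expansion in powers to all orders (see Lemma 5.6).

\head{5.2 Example}
Suppose that every definable function is piecewise a composition of field operations, powers and definable $C^\infty$-functions on compact boxes. Then $\ma R$ has asymptotic expansions. Indeed, the value of such a $C^\infty$-function at $m+\eps$, with $m\in M^k$ and $\eps\in\mathfrak m^k$, is the limit of its Taylor polynomials at $m$, and these have coefficients in $M$. This applies to $\IR_\an$, to its expansions by real powers [17], and to the quasianalytic Denjoy--Carleman structures [18, Theorem 5.5]. Further classes are treated in [19, Section 5].

\head{5.3 Theorem}
{\it Assume that $\ma R$ has asymptotic expansions. Then there is a $\mu$-integral on $R$ with the following properties.
\begin{itemize}
\item[(1)] Integrals over $R^n$ lie in $H[X]$ and have degree at most $n$.
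\item[(2)] The product formula holds.
\item[(3)] Let $f$ and $f'$ be integrable on $R^{m+n}$ and $R^{m+n'}$. If $\int f(x,y)\,dy=\int f'(x,y')\,dy'$ for all $x\in R^m$ outside a definable set of dimension less than $m$, then $\int f=\int f'$.
\end{itemize}}

Property (3) is Fubini's theorem. It says that the integral extends unambiguously to the $H[X]$-valued functions that arise as partial integrals, in such a way that iterated and total integrals agree.

We assume for the rest of the section that $\ma R$ has asymptotic expansions.

\subsection{Iterated integrals}

\head{5.4 Definition}
Let $\ma V_0$ consist of the definable functions on the spaces $\IR^m$. Let $\ma V_{n+1}$ consist of the functions $a\mapsto\int_0^1g(a,y)\,dy$, where $g\in\ma V_n$ and $|g(a,y)|\le h(a)$ for $0<y<1$ with $h$ definable. Put $V_n(R):=\{u(a)\mid u\in\ma V_n,\ a\mbox{ a tuple in }R\}\subset\ma F(R)$, $\ma V:=\bigcup\ma V_n$ and $V(R):=\bigcup V_n(R)$.

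\vspace{0.2cm}
Each $\ma V_n$ is closed under sums and definable substitutions, and its members have definable majorants. By induction $\ma V_n\subset\ma V_{n+1}$ and $\ma V_m\ma V_n\subset\ma V_{m+n}$. Moreover $\log r\in V_1(R)$ for $r\in R_{>0}$.

\head{5.5 Lemma}
{\it Let $F:\IR^{m+n}\to\IR$ be definable. The function $a\mapsto\int F(a,x)\,dx$, set to $0$ where $F(a,-)$ is not integrable, lies in $\ma V_n$.}
\pf
We use induction on $n$. By Corollary 3.3 we may assume that every $F(a,-)$ is integrable. Write $x=(y,x')$ and let $u(a,y)\in\ma V_{n-1}$ be the integral over $x'$. Corollary 3.3 gives $|u|\le b(\log g)^{n-1}$ with $b,g$ definable and $\int b(a,y)\,dy<\infty$.

Cut the line, uniformly in $a$, into intervals on which $b$ and $g$ are continuous. Parametrize each by $]0,1[$ and absorb the Jacobian into $u$ and $b$. By Fact 1.1 only finitely many exponents of $b$ and $g$ occur at the endpoints, and those of $b$ exceed $-1$. So for some rational $e>0$ all exponents of $bg^e$ exceed $-1+e$.

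Now substitute $y=w^q/(w^q+(1-w)^q)$ with $q\in\IN$ and $qe>1$. The new integrand has a definable majorant that is continuous in $w$ and tends to $0$ at both ends. Its supremum serves as $h(a)$.
\eop

\head{5.6 Lemma}
{\it Let $M\prec N$ be a simple pair and let $A\supset M$ be a subring generating the model $N$. Let $G\subset A$ be a subgroup of $N_{>0}$ that is closed under powers and satisfies $N_{>0}=G(1+\mathfrak m)$. Then $A$ is dense in $N$. Moreover, for $x,\delta\in N_{>0}$ there are $g\in G$ and $a\in A$ with $|\log x-\log g-a|\le\delta$.}
\pf
If $g(1+\eps)$ lies in the closure of $A$, then so does $\eps$. By the binomial series so does every power of $g(1+\eps)$, including the inverse. By Definition 5.1 the closure is $N$. The last claim follows from the logarithmic series.
\eop

For a simple pair $M\prec R$ let $W_n$ be the $R$-span of the products $w\log r_1\cdots\log r_k$ with $k\le n$, $w\in V_{n-k}(M)$ and $r_i\in R_{>0}$.

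\head{5.7 Proposition}
{\it Let $M\prec R$ be a simple pair, $u\in V_n(R)$ and $\delta\in R_{>0}$. There is $w\in W_n$ with $|u-w|\le\delta$.}
\pf
We use induction on $n$, for all simple pairs at once. The case $n=0$ is trivial. Let $u=\int_0^1g(y)\,dy$, where $g\in\ma V_n$ has parameters in $R$. We may assume $|g|\le1$.

\step{Step 1}
We find local forms of $g$. Let $y\in[0,1]$ lie in an elementary extension of $R$. If $|y-c|<R_{>0}$ for some $c\in R$, we cover $y$ by the {\it short} interval $[c-\delta,c+\delta]$.

Otherwise $R$ is cofinal in $N:=R\langle y\rangle$ by the monotonicity theorem. Let $O$ be the ring of all $x\in N$ with $|x|<r$ for every $r\in R$ above $M$. Its value group is archimedean, and $O\cap R$ is the convex hull of $M$. Apply Fact 1.2(3). In the cases (a) and (b) the pair $M\prec N$ is simple, and in case (c) the pair $M\langle z\rangle\prec N$ is. Lemma 5.6 applies with $(A,G)$ equal to, respectively,
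$$\big(R[y],\,R_{>0}\big),\qquad\big(R[z^K],\,R_{>0}z^K\big),\qquad\big(R[M\langle z\rangle],\,R_{>0}M\langle z\rangle_{>0}\big).$$
We combine it with the induction hypothesis for $g(y)\in V_n(N)$, noting that all elements of $V(N)$ are bounded by elements of $R$. Up to an error of at most $\delta$, the element $g(y)$ is
\begin{itemize}
\item[(a)] a polynomial in $y$ with coefficients in $W_n$;
\item[(b)] a finite sum $\sum c_{\kappa,i}z^\kappa(\log z)^i$ with $\kappa\in K$ and $c_{\kappa,i}\in W_{n-i}$;
\item[(c)] a finite sum of terms $r\log r_1\cdots\log r_k\cdot h(z)$ with $r,r_i\in R$, where $h\in\ma V_{n-k}$ has parameters in $M$.
\end{itemize}
By Remark 2.3 the same estimate holds on an interval around $y$ in $]0,1[$ with endpoints in $R$. Let $J$ be the corresponding closed interval for $z$. In case (b) we may take $J\subset\,]0,3[$, and the ratio of its endpoints is infinite.

In case (c) the residue of $z$ is not in $M$. So we can shrink $J$ until there is an open interval $J_0$ over $M$ with $J_0(M)\subset J\subset J_0(R)$ on which every $h$ has a continuous majorant definable over $M$.

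\step{Step 2}
The forms (a) and (b) are integrated explicitly, with result in $W_{n+1}$. For (c), let $h\in\ma V_m$ be one of the functions occurring, $a\in J$ and $c\in J_0(M)$. We show that $\int_a^ch$ can be approximated arbitrarily well from $W_{m+1}$.

If $a\in M$, the integral lies in $V_{m+1}(M)$. Otherwise $a=\varphi(\zeta_0)$ with $0<\zeta_0\in\mathfrak m$, where $\varphi(\zeta)$ is $\pm1/\zeta$ or $a_0\pm\zeta$ with $a_0\in M$. Let $q\in\IN$. Apply the induction hypothesis and Lemma 5.6 to $M\prec M\langle\zeta_0\rangle$, with $A=M[\zeta_0^K]$. By Remark 2.3 there are $\eta\in M_{>0}$ and a rational $q'>q$ such that for $0<\zeta\le\eta$ we have $\varphi(\zeta)\in J_0$ and
\begin{equation}
h(\varphi(\zeta))\varphi'(\zeta)=p(\zeta)+e(\zeta),\quad p(\zeta)=\sum_{\kappa\le q,\;i}w_{\kappa,i}\zeta^\kappa(\log\zeta)^i,\quad|e(\zeta)|\le\zeta^{q'}.
\end{equation}
Here the sum is finite and $w_{\kappa,i}\in V_{m-i}(M)$. Therefore
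\begin{equation}
\int_a^ch=\int_{\varphi(\eta)}^ch+\int_0^\eta e+\int_{\zeta_0}^\eta p-\int_0^{\zeta_0}e.
\end{equation}
The first two terms lie in $V_{m+1}(M)$ and the third lies in $W_{m+1}$. The last is at most $\zeta_0^q$ in absolute value.

\step{Step 3}
By compactness finitely many of the intervals of Step 1 cover $[0,1]$. Pass to a partition into subintervals. By Step 2, $u$ is within $k\delta$ of $W_{n+1}$ for some $k\in\IN$. This suffices, since $\delta$ is arbitrary and $R$ is non-archimedean.
\eop

\subsection{The expansion homomorphism}

Let $\ell\ge1$. Write $\Gamma=\Gamma'\oplus\Delta$ as a $K$-vector space, where $\Gamma'$ is the largest proper convex subgroup. By Fact 1.2(1),(2) there is a simple pair $M\prec R$ with $t^{\Gamma'}\subset M$ and $\Gamma_M=\Gamma'$. The datum $\mu$ restricts to $M$, which has rank $\ell-1$.

Choose a $K$-basis $(\gamma_i)$ of $\Delta$ with $\gamma_i>0$, and put $L_i:=-\log t^{\gamma_i}$. A finite dimensional $M$-subspace of $R$ has a basis of elements $r_j\in t^{d_j}(1+\mathfrak m)$ with distinct $d_j\in\Delta$. So every element of the ring $W$ generated by $R$, $V(M)$ and the $L_i$ can be written as
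\begin{equation}
w=\sum_jr_jQ_j(L)
\end{equation}
with such $r_j$ and with polynomials $Q_j$ over $V(M)$.

Call $u\in\ma F(R)$ {\bf moderate} if $|u|\le(\log r)^k$ for some $r\in R_{>1}$ and $k\in\IN$. Call it {\bf negligible} if it is a moderate element times an infinitesimal of $R$.

\head{5.8 Lemma}
{\it {\rm(1)} If $w$ as in (3) satisfies $|w|\le t^d$ with $d\in\Delta$, then $Q_j=0$ whenever $d_j<d$.\\
{\rm(2)} If $Q$ is a polynomial over $V(M)$ and $Q(L)$ is moderate, then the coefficients of $Q$ are moderate in $\ma F(M)$.}
\pf
We may restrict to a finite non-empty set of indices $i$. Let $\xi_i>0$ be the image of $\gamma_i$ under an order embedding $\Delta\to\IR$. Let $\rho\in\Emb(M)$, let $\omega\in\IU$ exceed $\log\rho(M_{>0})$, and let $k$ be an integer vector. By Fact 1.2(2), $\rho$ extends to an embedding of $R$ at which $L=\omega\xi+k$.

(1): Suppose that $d_1<d$ is least with $Q_1\ne0$. We have $|Q_j(L)|\le t^{-d'}$ for all $j$ and all $d'\in\Delta_{>0}$. Hence $|Q_1(L)|\le t^{d'}$ for some $d'\in\Delta_{>0}$. Evaluate the coefficients of $Q_1$ at $\rho$. We get $|Q_1^\rho(\omega\xi+k)|\le e^{-c\omega}$ for a real $c>0$ and all large $\omega\in\IU$. A polynomial in $\omega$ with this property vanishes. So $Q_1^\rho(k)=0$ for all $k$ and $\rho$, a contradiction.

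(2): This is trivial for $M=\IR$. Otherwise take $\gamma$ in the largest archimedean class of $\Gamma'$ and $\omega:=(\log\rho(t^\gamma))^2$. For $0\le k_i\le\deg Q$ the values $Q^\rho(\omega\xi+k)$ are bounded by a power of $\omega$ whose exponent is independent of $\rho$. By Lagrange interpolation so are the coefficients.
\eop

\head{5.9 Proposition}
{\it For a suitable embedding $R\subset H$ there is an $R$-algebra homomorphism $\Lambda:V(R)\to H[X]$ with the following properties.
\begin{itemize}
\item[(1)] $\Lambda(\log t^\gamma)=-\langle\tau(\gamma),X\rangle$, and $\deg\Lambda(u)\le n$ for $u\in V_n(R)$.
\item[(2)] If $u\in V(R)$ is moderate, then $v(\Lambda(u))\ge0$, and $u$ is the sum of an element of $\IR[\log t^\Gamma]$ and a negligible element.
\end{itemize}}
\pf
For $\ell=0$ take the identity. Let $\ell\ge1$ and let $\Lambda$ be constructed on $V(M)$. Embed $R$ into $M((t^\Delta))\subset H$ by [11].

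By Lemma 5.8(1), $W$ is the polynomial ring in the $L_i$ over $R\otimes_MV(M)$. So $\Lambda$ extends $R$-linearly to $W$ with $L_i\mapsto\langle\tau(\gamma_i),X\rangle$. By the same lemma, $|w|\le t^d$ implies $v(\Lambda(w))\ge d$ modulo $\Gamma'$.

For $r\in R_{>0}$ we have $\log r=\log m+\sum\kappa_iL_i+\log(1+\eps)$ with $m\in M$ and $\eps\in\mathfrak m$. So by Proposition 5.7 each $u\in V_n(R)$ is a limit of $R$-linear combinations of elements $wL^\alpha$ with $w\in V_{n-|\alpha|}(M)$. Their images have degree at most $n$. As $H$ is complete, $\Lambda$ extends by continuity to a homomorphism on $V(R)$ satisfying (1).

Let $u$ be moderate. Then $|u|\le t^{-d}$ for all $d\in\Delta_{>0}$. By Lemma 5.8(1) a close approximation (3) of $u$ only involves $d_j\ge0$. Hence $u=Q(L)+u'$ with $|u'|\le t^d$ for some $d\in\Delta_{>0}$. Here $u'$ is negligible and $v(\Lambda(u'))>0$. By Lemma 5.8(2) the induction hypothesis applies to the coefficients of $Q$. This gives (2).
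\eop

\head{5.10 Proposition}
{\it Let $g\in\ma V$ be a function of one variable with parameters in $R$ and $|g|\le1$. If $\Lambda(g(y))=0$ for all $y\in R$ with $0<y<1$, then $\Lambda(\int_0^1g)=0$.}
\pf
We use induction on $\ell$, the case $\ell=0$ being trivial. Fix $d\in\Delta_{>0}$. Call $u\in V(R)$ {\it small} if $v(\Lambda(u))\ge d$ modulo $\Gamma'$. It suffices to show that $\int_0^1g$ is small. We use the cover from the proof of Proposition 5.7 with $\delta=t^d$. The short intervals and the errors give small contributions. It remains to integrate the local forms over subintervals. Their values at points of $R$ are small.

\step{Case (a)}
The mean of a polynomial over an interval is a rational combination of its values.

\step{Case (b)}
For $a\in J$ rewrite the local form in the basis $(z/a)^\kappa\log^i(z/a)$. One of $[a/2,a]$ and $[a,2a]$ lies in $J$. The functions $x^\kappa\log^ix$ are linearly independent on every real interval. So the new coefficients are real combinations of values, and hence small. The integral over $[a,a']$ is a combination of the coefficients at $a$ and at $a'$, with factors in $\IR[a,a',\log(a'/a)]$. These factors are moderate, so the integral is small.

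\step{Case (c)}
We first prove a claim. Let $h\in\ma V$ have parameters in $M$ and a continuous definable majorant on $J_0$, and let $\Lambda(h(m))=0$ for all $m\in J_0(M)$. Then $\Lambda(\int_a^ch)=0$ for $a\in J$ and $c\in J_0(M)$.

For $a\in M$ this is the induction hypothesis. Otherwise we use (1) and show that all $\Lambda(w_{\kappa,i})$ vanish. If $M=\IR$, then $|p(\zeta)|\le\zeta^{q'}$ near $0$, so $p=0$. If $M\ne\IR$, take $\zeta=t^{k\gamma}$ with $\gamma>0$ in the largest archimedean class of $\Gamma'$ and $k\in\IN$ large. Then $v(\Lambda(p(\zeta)))\ge kq'\gamma$. But if $\kappa$ is least with some $\Lambda(w_{\kappa,i})\neq0$, this value eventually equals $k\kappa\gamma+\min_iv(\Lambda(w_{\kappa,i}))$, which is smaller.

So the $\Lambda(w_{\kappa,i})$ vanish, and then $\Lambda(e(\zeta))=0$ for $\zeta\in M$ with $0<\zeta\le\eta$. By this and the induction hypothesis, $\Lambda$ kills the first three terms of (2). As $q$ is arbitrary, the claim follows.

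Now we choose the local form more carefully. At the point $y$, approximate $g(y)$ within $t^{2d}$, arrange the sum as in (3), and drop the terms with $d_j>d$. Only then choose $J$. The local form becomes $\sum_jr_j\sum_\alpha L^\alpha h_{j\alpha}(z)$ with distinct $d_j\le d$, and the error is at most $t^{d'}$ for some $d'>d$ in $\Delta$. Comparing values modulo $\Gamma'$ gives
\begin{equation}
\sum_\alpha\Lambda(L^\alpha)\Lambda(h_{j\alpha}(m))=0\quad\mbox{for all $j$ and all }m\in J_0(M).
\end{equation}
Fix $j$. The vectors $(\Lambda(h_{j\alpha}(m)))_\alpha$ have entries in $\Lambda(V(M))$. By the claim, every linear form over $\Lambda(V(M))$ that kills them also kills the vector $(\Lambda(\int_a^ch_{j\alpha}))_\alpha$. So this vector lies in their span over the fraction field of $H[X]$, and it satisfies the relation (4). Hence $\Lambda$ kills the integrals of the local form.
\eop

\step{Proof of Theorem 5.3}
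The statement is invariant under automorphisms of $H$ fixing $\IR$ and $t^\Gamma$, so we may use the embedding of Proposition 5.9. By Lemma 5.5 we can put $\int f:=\Lambda(I(f))$. Linearity, (I2)--(I4), (1) and (2) follow by transfer and Proposition 5.9.

Let $f\ge0$ and $I(f)\neq0$. By Proposition 3.2(1), $u:=I(f)/b$ is moderate and $u\ge1$. Write $u=Q+u'$ with $Q\in\IR[\log t^\Gamma]$ and $u'$ negligible. Then $u'(\rho_0)\approx0$, so $Q(\rho_0)>0$. Hence $\Lambda(Q)$ is a positive element of $\IR[X]$. Since $v(\Lambda(u'))>0$, we get $\int f>0$. This proves (I1).

For (3), add dummy variables ranging over $[0,1]$ and subtract. We may then assume that $f'=0$ and that the exceptional set is empty. Let $m=1$. The proof of Lemma 5.5 writes $I(f)$ as $\int_0^1g$, where $g$ is bounded and each value of $g$ is an $R$-linear combination of values of the partial integral. So Proposition 5.10 applies. For $m>1$, induction gives $\int f(x_1,-)=0$ for all but finitely many $x_1$, and we use the case $m=1$.
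\eop

\section{Counterexamples}

\head{6.1 Theorem}
{\it There are polynomially bounded o-minimal expansions $\ma R_1$ and $\ma R_2$ of the real field such that the following holds for all their non-archimedean models of finite archimedean rank and all logarithmic data $\mu$.
\begin{itemize}
\item[(1)] For $\ma R_1$, no $\mu$-integral satisfies the product formula.
\item[(2)] For $\ma R_2$, no $\mu$-integral takes all its values in $H[X]$.
\end{itemize}}

We shall force an integral to equal $1/\log(1/z)$ or $1/(1+z\log(1/z))$. This function is hidden behind a generic series whose exponents accumulate, so that it does not become definable.

\subsection{A criterion for polynomial boundedness}

\head{6.2 Lemma}
{\it Let $\ma S$ be an o-minimal expansion of the real field by total $C^\infty$-functions. Suppose that no map $G:\IR^n\to\IR^m$ given by terms with real parameters has a critical value in $(\IU^*)^m$ whose coordinates have $\IQ$-linearly independent values under $v$. Then $\ma S$ is polynomially bounded.}
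\pf
An {\it existential} set is a projection of the zero set of a term. Call a closed set $A\subset\IR^n$ {\it good} if it is empty or if its distance function is an iterated pointwise limit
$$d_A=\lim_{\eps_1\to0^+}\cdots\lim_{\eps_k\to0^+}d_\eps$$
of non-negative $1$-Lipschitz functions such that $\{(a,\eps,r)\mid d_\eps(a)<r\}$ is existential. All intermediate limits are required to be finite.

Zero sets of terms are good. Good sets are closed under unions, permutations of coordinates and products with $\IR$. For non-empty intersections and for projections $\pi$ we have
\begin{align*}
d_{A\cap B}(a)&=\lim_{\delta\to0^+}\inf_{a'}\big(|a-a'|+(d_A(a')+d_B(a'))/\delta\big),\\
d_{\pi(A)}(a)&=\lim_{\delta\to0^+}\inf_y\big(d_A(a,y)+\delta|y|\big).
\end{align*}
For fixed $\delta$ these infima commute with pointwise limits of non-negative $1$-Lipschitz functions. So good sets are closed under intersections and closures of projections.

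Hence the projections of good sets include the existential sets and are closed under unions, intersections, projections and closure. By Wilkie's theorem of the complement [22, Theorems 1.8 and 1.9] these operations generate all definable sets from the existential ones. So every closed definable set is good.

Suppose that $\ma S$ is not polynomially bounded. By Fact 1.1 the graph $A$ of the logarithm is good. Choose a term $g$ such that $d_\eps(x,0)<r$ is equivalent to $\exists w\;g(x,\eps,r,w)=0$. For $\delta,\lambda>0$ put
$$h(x,\eps,\delta,\lambda):=\min_{r,w}\big(r^2+\delta|w|^2+\lambda g^2\big).$$
Then $d_\eps(x,0)^2=\lim_{\delta\to0^+}\lim_{\lambda\to\infty}h$. Moreover $(x,\eps,\delta,\lambda,h)$ is a critical value of the map
$$(x,\eps,\delta,\lambda,r,w)\mapsto\big(x,\eps,\delta,\lambda,r^2+\delta|w|^2+\lambda g^2\big).$$
Take $x>\IR$ in $\IU$. Choose $\eps_1,\ldots,\eps_k,\delta,1/\lambda$ successively, each smaller than all powers of $1/x$ and of its predecessors, and so small that $|h-d_A(x,0)^2|<1$. Then $v(h)=2v(\log x)$. So the values of the coordinates are non-zero and lie in distinct archimedean classes. This contradicts the hypothesis.
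\eop

\subsection{The structures}

Let $\Omega:=\{(z,x,\theta)\mid0<z\le1/2,\ z\le x\le1,\ 0\le\theta\le1\}$. Consider
$$\Phi:=\sum_{N\ge2}\Phi_N,\qquad\Phi_N:=z^{-1/N}p_N\big(z^{1/N^3},x^{1/N^3},\theta\big),$$
where $p_N$ is a polynomial of degree at most $N$ whose tuple of coefficients $b_N$ has entries in $[0,e^{-N^2}]$. The function $\Phi$ is analytic near $\Omega$.

As a generalized power series in $(z/x,x,\theta)$, the function $z\Phi$ converges with polyradius $2$. Its exponents in the first two variables are positive and tend to $1$ from below, so they are well-ordered. Hence $\Phi|_\Omega$ is definable in the structure $\IR_{\an^*}$ of [6]. The expansion of that structure by $\exp$ is o-minimal [21].

\head{6.3 Lemma}
{\it The $b_N$ can be chosen with the following property. Let $q_1,\ldots,q_k\in\Omega$ be distinct and let $c$ be a finite tuple of reals. For all large $N$ the entries of $b_N$ are algebraically independent over the field generated by $c$, by $b_2,\ldots,b_{N-1}$ and by all derivatives of $\Phi$, of order $\ge0$, at the $q_i$.}
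\pf
Choose all coefficients independently and uniformly at random. Fix $k,r,n$. Let $j(q,b)\in\IR^D$ list $b_2,\ldots,b_n$ and the $r$-jets of $\Phi$ at the $q_i$. Take $N>\max(n,k(r+1))$ and freeze all coefficients except $b_2,\ldots,b_n,b_N$. By Hermite interpolation $j$ is a surjective affine function of these, for every $q$.

So the preimage under $j$ of an algebraic set of codimension greater than $3k$ projects to a null set of coefficients. The exceptional set in the full product space is $\sigma$-compact, hence null by Fubini's theorem. There are only countably many algebraic sets over $\IQ$. So almost surely $j(q,b)$ has transcendence degree at least $D-3k$ for all $k,r,n,q$.

Fix such a choice, and let $q$ and $c$ be given. Consider the family of all coefficients and all derivatives at the $q_i$. For a finite subfamily, its size minus its transcendence degree over $\IQ(c)$ is bounded. Take a finite subfamily for which this difference is maximal. The remaining members are algebraically independent over it and $c$.
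\eop

\head{6.4 Construction}
Fix $\Phi$ as in Lemma 6.3. Let $(\alpha,\beta):=(0,1)$ for $i=1$ and $(\alpha,\beta):=(1,z)$ for $i=2$. On $\Omega$ put
$$E:=\frac{\log x}{\alpha+\beta\log(1/z)},\qquad U:=\theta E+\theta(1-\theta)\Phi.$$
With subscripts denoting partial derivatives, let
\begin{align*}
P&:=U_\theta,\\
Q&:=U_x(z,x,\theta)-U_x(z,1,\theta)/x,\\
S&:=\alpha U_x(z,1,\theta)+\beta\big(U(z,1,\theta)-U(z,z,\theta)\big).
\end{align*}
Let $\ma R_i$ be the expansion of the real field by $P,Q,S$. It is o-minimal, being a reduct of $(\IR_{\an^*},\exp)$.

\vspace{0.2cm}
The key property is that the linear operation $U\mapsto(P,Q,S)$ sends $E$ to $(0,0,1)$. In particular $Q=0$ for $\theta\in\{0,1\}$, while $S=0$ for $\theta=0$ and $S=1$ for $\theta=1$.

\head{6.5 Proposition}
{\it The structure $\ma R_i$ is polynomially bounded.}
\pf
There is a surjection $\IR^3\to\Omega$ given by everywhere defined rational functions over $\IQ$, built from $1/(2+w^2)$ and $2w^2/(1+w^4)$. Composing with it, we present $\ma R_i$ as an expansion by total $C^\infty$-functions. Let $G$ be as in Lemma 6.2 and let $a=G(w)$ in $\IU$, with $v(a_1),\ldots,v(a_m)$ linearly independent over $\IQ$. We show that $DG(w)$ is onto.

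\step{Step 1}
In computing $G(w)$, the functions $P,Q,S$ are evaluated at finitely many points $(z,x,\theta)$. Let $C$ consist of these points and the associated points $(z,1,\theta)$ and $(z,z,\theta)$. Choose a real interval $[\theta_0,\theta_1]\subset\,]0,1[$ with $\theta_0<\theta_1$ that avoids the standard parts of their last coordinates. Let $\chi$ be a smooth real function equal to $1/(1-\theta)$ for $\theta\le\theta_0$ and to $-1/\theta$ for $\theta\ge\theta_1$. Put $\Psi:=\Phi+\chi(\theta)E$.

Near each point of $C$, the difference $U-\theta(1-\theta)\Psi$ is $0$ or $E$. So, locally, $P,Q,S$ are rational functions over $\IQ$ of the coordinates and of values of $\Psi,\Psi_x,\Psi_\theta$. Call a derivation $\partial$ {\it admissible} if it kills the real parameters of $G$ and
\begin{equation}
\partial(\psi(p))=\nabla\psi(p)\cdot\partial p\quad\mbox{for all }p\in C\mbox{ and }\psi\in\{\Psi,\Psi_x,\Psi_\theta\}.
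\end{equation}
Then $\partial a=DG(w)\,\partial w$ by the chain rule.

Let $C_0\subset C$ consist of the points with infinitesimal $z$. The other points have standard parts $q_1,\ldots,q_k\in\Omega$. Let $c$ list the parameters of $G$, the coordinates of the $q_j$, and the logarithms of their first two coordinates. Put $d:=3|C_0|$ and choose $N>2d$ as in Lemma 6.3. Let $F_0\subset\IR$ be the field described there. It contains the Taylor coefficients of $\Psi$ at the $q_j$.

\step{Step 2}
Put $e:=z^{1/N}(\Psi-\Phi_2-\ldots-\Phi_N)$. On $\Omega$, this function and all its derivatives with respect to $z\partial_z$, $x\partial_x$ and $\partial_\theta$ are $O(z^{1/(N(N+1))})$. Use the coordinates $(z^{1/N^3},x^{1/N^3},\theta)$, in which $\Omega$ is convex. Since $x\geq z$, the ordinary derivatives of $e$ of order at most $d$ in these coordinates are
$$O\big(z^{1/(N(N+1))-d/N^3}\big).$$
The exponent is positive. So these derivatives are infinitesimal on the convex hull of $C_0$.

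We use Kergin interpolation [15]. Given $d$ nodes in a bounded convex set, it yields a polynomial of degree less than $d$ that matches the $(r-1)$-jet of a function at every node repeated $r$ times. Its coefficients are bounded by a constant times the $C^d$-norm of the function on the convex hull of the nodes. Apply this in $\IU$ to $e$, repeating each point of $C_0$ three times.

We obtain a tuple $\tilde b\approx b_N$ in $\IU$ with the following property. At the points of $C_0$, the function $\Psi$ has the same $2$-jet as the algebraic function obtained from $\Phi_2+\ldots+\Phi_N$ by replacing $b_N$ with $\tilde b$. So (5) holds on $C_0$ for every derivation killing $F_0$ and $\tilde b$.

\step{Step 3}
Let $F\subset\IU$ be the model of $T_\an$ generated by $w$, $C$ and $\tilde b$. It contains the $2$-jets of $\Psi$ on $C$, hence $a$ and $DG(w)$. Choose a section of its valuation through the $|a_j|$. By [10, Fact 1.4] there is an embedding $F\to\IR((t^{\Gamma_F}))$ that respects restricted analytic functions and sends $|a_j|$ to $t^{v(a_j)}$. On this series field we have two kinds of derivations.

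First, choose homomorphisms $\phi_j:\Gamma_F\to\IQ$ with $\phi_j(v(a_l))=\delta_{jl}$, and put
$$\partial_j\Big(\sum c_\gamma t^\gamma\Big):=\sum\phi_j(\gamma)c_\gamma t^\gamma.$$
Then $\partial_ja_l=\delta_{jl}a_l$. Second, choose derivations $D_\nu$ of $\IR$ over $F_0$ that are dual to the entries of $b_N$, and let them act on coefficients. Then $D_\nu a=0$.

Both kinds kill $F_0$ and commute with infinite sums. So they, and all their linear combinations, satisfy (5) on $C\setminus C_0$, where $\psi(p)$ is the sum of a Taylor series over $F_0$.

The matrix $(D_\nu\tilde b_{\nu'})$ is infinitesimally close to the identity, so it is invertible. Subtracting a combination of the $D_\nu$ from $\partial_j$, we obtain a derivation $\partial_j'$ that kills $\tilde b$. It is admissible, and $\partial'_ja_l=\delta_{jl}a_l$. Hence $DG(w)$ has rank $m$, and Lemma 6.2 applies.
\eop

\step{Proof of Theorem 6.1}
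Let a $\mu$-integral on a model $R$ of $\ma R_i$ be given. Take $\gamma>0$ in the largest archimedean class of $\Gamma$. Put $z:=t^\gamma$, and let $Z:=\langle\tau(\gamma),X\rangle$, a non-zero linear form. Let $f(\theta):=P_x(z,1,\theta)$ and
$$y_j:=\int_{[z,1]^j\times[0,1]}\frac{f(\theta)}{x_1\cdots x_j}\qquad(j\ge0).$$
By Construction 6.4,
$$f(\theta)/x=P_x-Q_\theta,\qquad\alpha f(\theta)+\beta\big(P(z,1,\theta)-P(z,z,\theta)\big)=S_\theta.$$
Multiply both identities by $1/(x_1\cdots x_j)$ and integrate. Using (I1)--(I4) and the boundary values of $Q$ and $S$, we get
$$\alpha y_j+\beta y_{j+1}=Z^j\qquad\mbox{for all }j\ge0.$$

(1): Here $y_1=1$. The product formula would give $Zy_0=1$. This is impossible in $\ma H$, since every coefficient of $Zy_0$ is divisible by $Z$.

(2): Here $y_0=\sum_{j<n}(-zZ)^j+(-z)^ny_n$ for all $n$. The function $|f|$ is bounded by some $c\in R_{>0}$. So $|y_n|\le cZ^n$ by (I1) and (I4), and $v(y_n)\ge v(c)$. Since the multiples of $\gamma$ are cofinal in $\Gamma$, we get $y_0=\sum_{j\ge0}(-Z)^jt^{j\gamma}$. This series does not lie in $H[X]$.
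\eop

\head{6.6 Final remark}
(1) Theorem 6.1(1) also excludes any form of Fubini's theorem in which constants from $\ma H$ can be taken out of an integral, since such a theorem implies the product formula.\\
(2) We do not claim that the integral of Theorem 4.3 is unique, nor that asymptotic expansions are necessary for the conclusion of Theorem 5.3. For instance, $\IR_{\an^*}$ is covered here only by Theorem 4.3.

\vspace{0.8cm}
{\footnotesize\centerline{\bf References}
\begin{itemize}
\item[(1)] A. Berarducci and M. Otero: An additive measure in o-minimal expansions of fields. {\it Q. J. Math.} {\bf 55} (2004), 411--419.
\item[(2)] R. Cluckers and D. Miller: Stability under integration of sums of products of real globally subanalytic functions and their logarithms. {\it Duke Math. J.} {\bf 156} (2011), 311--348.
\item[(3)] G. Comte, J.-M. Lion and J.-P. Rolin: Nature log-analytique du volume des sous-analytiques. {\it Illinois J. Math.} {\bf 44} (2000), 884--888.
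\item[(4)] L. van den Dries: $T$-convexity and tame extensions II. {\it J. Symbolic Logic} {\bf 62} (1997), 14--34.
\item[(5)] L. van den Dries and A. Lewenberg: $T$-convexity and tame extensions. {\it J. Symbolic Logic} {\bf 60} (1995), 74--102.
\item[(6)] L. van den Dries and P. Speissegger: The real field with convergent generalized power series. {\it Trans. Amer. Math. Soc.} {\bf 350} (1998), 4377--4421.
\item[(7)] L. van den Dries and P. Speissegger: The field of reals with multisummable series and the exponential function. {\it Proc. London Math. Soc.} {\bf 81} (2000), 513--565.
\item[(8)] L. van den Dries and P. Speissegger: O-minimal preparation theorems. In: Model theory and applications, {\it Quad. Mat.} {\bf 11} (2002), 87--116.
\item[(9)] T. Kaiser: Lebesgue measure and integration theory on non-archimedean real closed fields with archimedean value group. {\it Proc. Lond. Math. Soc.} {\bf 116} (2018), 209--247.
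\item[(10)] T. Kaiser: Logarithms, constructible functions and integration on non-archimedean models of the theory of the real field with restricted analytic functions with value group of finite archimedean rank. {\it arXiv:1803.00598}.
\item[(11)] I. Kaplansky: Maximal fields with valuations. {\it Duke Math. J.} {\bf 9} (1942), 303--321.
\item[(12)] O. Le Gal: A generic condition implying o-minimality for restricted $C^\infty$-functions. {\it Ann. Fac. Sci. Toulouse Math.} {\bf 19} (2010), 479--492.
\item[(13)] O. Le Gal and J.-P. Rolin: An o-minimal structure which does not admit $C^\infty$ cellular decomposition. {\it Ann. Inst. Fourier} {\bf 59} (2009), 543--562.
\item[(14)] J. Ma\v{r}\'{\i}kov\'a and M. Shiota: Measuring definable sets in o-minimal fields. {\it arXiv:1402.4787}.
\item[(15)] C. Micchelli and P. Milman: A formula for Kergin interpolation in $\IR^k$. {\it J. Approx. Theory} {\bf 29} (1980), 294--296.
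\item[(16)] C. Miller: Exponentiation is hard to avoid. {\it Proc. Amer. Math. Soc.} {\bf 122} (1994), 257--259.
\item[(17)] C. Miller: Expansions of the real field with power functions. {\it Ann. Pure Appl. Logic} {\bf 68} (1994), 79--94.
\item[(18)] K. J. Nowak: Quantifier elimination in quasianalytic structures via non-standard analysis. {\it arXiv:1405.2840}.
\item[(19)] J.-P. Rolin and T. Servi: Quantifier elimination and rectilinearisation theorem for generalised quasianalytic algebras. {\it arXiv:1303.3724}.
\item[(20)] R. Soufflet: Asymptotic expansions of logarithmic-exponential functions. {\it Bull. Braz. Math. Soc.} {\bf 33} (2002), 125--146.
\item[(21)] P. Speissegger: The Pfaffian closure of an o-minimal structure. {\it J. Reine Angew. Math.} {\bf 508} (1999), 189--211.
\item[(22)] A. J. Wilkie: A theorem of the complement and some new o-minimal structures. {\it Selecta Math.} {\bf 5} (1999), 397--421.
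\item[(23)] A. W. Ingleton: The Hahn--Banach theorem for non-Archimedean valued fields. {\it Proc. Cambridge Philos. Soc.} {\bf 48} (1952), 41--45.
\end{itemize}}

\end{document}
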